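# Geodesic rays as polynomial hulls: a short proof of the Phong–Sturm regularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phong and Sturm proved that the limit of the Bergman geodesics of a test configuration is a $C^{1,\alpha}$ solution of the homogeneous complex Monge–Ampère equation. We give a short direct proof, which yields the optimal $C^{1,1}$ regularity up to the boundary. The ray is read off from a polynomial hull, and its boundary values, equation and regularity all follow from the maximum principle on that hull. We use no resolution of singularities, no Bergman kernel expansion, and no existence theorem or a priori estimate for Monge–Ampère equations.

## 1. Introduction

Let $X$ be a compact connected complex manifold of dimension $n$. Let $L\to X$ be a holomorphic line bundle with a smooth metric $h_0$ of curvature $\omega=-dd^c\log h_0>0$, where $dd^c=\frac i2\partial\bar\partial$. Pullbacks of $\omega$ are also written $\omega$, and "psh" means plurisubharmonic.

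Let $(\mathcal X,\mathcal L)$ be a test configuration. Thus $\mathcal X\to\mathbb C$ is flat, projective and $\mathbb C^\times$-equivariant, $\mathcal L$ is equivariant and relatively ample, and the fibre over $1$ is $(X,L)$. As in [PS3], $L$ has been replaced by a power so that the exponent is one. We do not assume that $\mathcal X$ is normal or that its central fibre is reduced.

Put $D^\times=\{0<|w|\le1\}$ and $t=-\log|w|^2$. For large $k$, let $(s_\alpha^{(k)})$ be an $L^2$-orthonormal basis of $H^0(X,L^k)$ adapted to the test configuration, with weights $\eta^{(k)}_\alpha$; the definition is recalled in §2. On $X\times D^\times$ set
$$
\Phi_k=\frac1k\log\sum_\alpha |w|^{2\eta_\alpha^{(k)}}|s_\alpha^{(k)}|^2_{h_0^k}-\frac nk\log k,
\qquad
\Phi=\lim_{k\to\infty}\Big[\sup_{\ell\ge k}\Phi_\ell\Big]^*,
$$
where $*$ denotes upper semicontinuous regularization.

**Theorem.** *The function $\Phi$ depends only on $(x,t)$ and belongs to $C^{1,1}(X\times[0,T])$ for every $T<\infty$. It is $\omega$-psh and satisfies*
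$$
(\omega+dd^c\Phi)^{n+1}=0\quad\text{for }0<|w|<1,\qquad \Phi=0\quad\text{for }|w|=1 .
$$

In particular, $\Phi$ is a $C^{1,\alpha}$ solution of this Dirichlet problem on $X\times D^\times$ for every $0<\alpha<1$. This is the main theorem of Phong and Sturm [PS3, Theorem 1].

### Previous results

Phong and Sturm constructed $\Phi$ in [PS1]. They proved that it is a weak solution using the Tian–Yau–Zelditch expansion and an estimate of Monge–Ampère masses. Song and Zelditch [SZ] proved regularity in the toric case and showed that one cannot expect more than $C^{1,1}$.

The general proof in [PS3] passes to a resolution of $\mathcal X$, bounds $\Phi_k-\Phi_1$ uniformly, and proves a uniqueness theorem there. This identifies $\Phi$ with a second solution, constructed in [PS2] from nondegenerate Dirichlet problems by boundary, gradient and Laplacian estimates. Chu, Tosatti and Weinkove [CTW] added a real Hessian estimate to this scheme and obtained $C^{1,1}$ regularity. Theirs is the best known result, and it also covers non-projective Kähler manifolds. All earlier proofs known to me of the joint regularity in $(x,t)$ pass through such nondegenerate equations.

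A softer method gives partial results. Berman [B1, B2] adapted the translation argument of Bedford and Taylor [BT] by using holomorphic vector fields on $L^*$. He showed that geodesic segments are $C^{1,1}$ on $X$ at each fixed time. Ross and Witt Nyström [RWN2] extended this to the rays of exponentially Hölder continuous test curves. They obtained only Lipschitz regularity in $t$, and did not verify their hypothesis for general test configurations.

### What is new

The statement is known from [PS3] and [CTW]. The contribution is the proof, which rests on three observations.

1. The ray describes the polynomial hull of an explicit compact set in affine space. The resulting maximum principle is insensitive to the singularities of $\mathcal X$ (§3).
2. By finite generation, Berman's vector fields can be chosen to preserve the section ring of the test configuration. This is all the control needed at $w=0$ (§4).
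3. Three explicit test functions then bound the second differences of the ray jointly in space and time, up to $t=0$ (§5).

No second solution is constructed, so neither a uniqueness theorem nor a bound on $\Phi_k-\Phi_1$ is needed. No result of the papers cited above is used.

Several other ideas are borrowed. Describing test configurations and their rays through the section ring follows [WN, RWN1, F]. Hulls fibred over a circle or sphere, and their relation to interpolation and to maximal psh functions, appear in [AW, S, Ce]. Lemma 2 is a version of Rossi's local maximum principle [Ro], proved in the manner of Rosay [Ra]. Reducing a translation estimate to the boundary goes back to Walsh [W]. Steps 1 and 2 of §5 are finite-difference analogues of the mixed and double normal boundary estimates in [G, Ch].

### What is assumed

We use elementary properties of psh functions and three textbook facts about ample bundles: finite generation of section rings, Serre's global generation theorem, and the description of the affine cone.

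The one further input is classical. For a compact set $K\subset\mathbb C^m$, its polynomial hull is the compact set
$$\widehat K=\{q:\ |P(q)|\le\textstyle\max_K|P|\text{ for all polynomials }P\}.$$

**(P)** *If $v$ is psh on a neighbourhood of $\widehat K$, then $\max_{\widehat K}v=\max_Kv$.*

This is the equality of psh and holomorphic hulls in a pseudoconvex open set [H, Theorem 4.3.4]. One applies it to a small open polynomial polyhedron containing $\widehat K$. There the holomorphic hull of $K$ is $\widehat K$, by the Oka–Weil theorem [H, §2.7].

## 2. The section ring and an extremal function

Let $p:Y\to X$ be the total space of $L^*$, with the dual norm $|y|$, and let $Y^\times$ be the complement of the zero section. Put $\rho(y)=\log|y|^2$, so that $dd^c\rho=\omega$ on $Y^\times$. We regard $R_k=H^0(X,L^k)$ as the space of holomorphic functions on $Y$ that are homogeneous of degree $k$ on the fibres, and put $R=\bigoplus_{k\ge0}R_k$.

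The $\mathbb C^\times$-action trivializes $(\mathcal X,\mathcal L)$ over $w\neq0$. By flatness, restriction embeds the space of algebraic sections $\mathcal R_k=H^0(\mathcal X,\mathcal L^k)$ in $R_k[w,w^{-1}]$. So
$$\mathcal R=\mathbb C[w]\oplus\bigoplus_{k\ge1}\mathcal R_k$$
is an algebra of functions on $Y\times\mathbb C^\times$. It is finitely generated, it is invariant under the substitutions $w\mapsto\lambda w$ for $\lambda\in\mathbb C^\times$, and $\mathcal R[w^{-1}]=R[w,w^{-1}]$. We need nothing else about the test configuration.

An orthonormal basis $(s^{(k)}_\alpha)$ of $R_k$ is *adapted* if the functions
$$S_\alpha^{(k)}=w^{\eta_\alpha^{(k)}}s_\alpha^{(k)}$$
form a $\mathbb C[w]$-basis of $\mathcal R_k$. The bases defining $\Phi_k$ in [PS3, §§2.2–2.3] are of this kind. They exist by Gram–Schmidt, since invariance gives $\mathcal R_k=\bigoplus_\eta w^\eta E_\eta$ for an increasing filtration $(E_\eta)$ of $R_k$.

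**Normalization.** Replacing each $\mathcal R_k$ by $w^{-ck}\mathcal R_k$, with $c\in\mathbb Z$, adds $ct$ to $\Phi_k$ and $\Phi$. This does not affect the theorem. Since $R$ and $\mathcal R$ are finitely generated, by taking $c$ large we may assume that
$$
w^{-k}R_k\subset\mathcal R_k\subset w^{-C_0k}R_k[w]\qquad(k\ge1)\tag{1}
$$
for some integer $C_0$. In particular $R\subset\mathcal R$.

Now define
$$
M=Y^\times\times\mathbb C^\times,\qquad K=\{|y|=|w|=1\},\qquad \|S\|=\max_K|S|,
$$
$$
\mathcal F=\Big\{\tfrac1k\log|S|^2:\ k\ge1,\ S\in\mathcal R_k,\ \|S\|=1\Big\},\qquad u=\sup_{f\in\mathcal F}f .
$$
By homogeneity in $y$ and rotation invariance in $w$, for $0<|w|\le1$ we can write
$$
u(y,w)=\rho(y)+\phi_t(x),\qquad x=p(y).
$$
We also regard $\phi$ as a function on $X\times D^\times$. We shall prove the theorem for $\phi$, and check at the end that $\Phi=\phi$.

For $S\in\mathcal R_k$, the function $w^{C_0k}S$ is a polynomial in $w$ by (1). The maximum modulus principle therefore gives $\phi_t\le C_0t$. Moreover $\phi_t(x)$ is convex in $t$. Indeed, for $|y|=1$ it is the supremum over $f\in\mathcal F$ of the functions $t\mapsto\max_{|w|^2=e^{-t}}f(y,w)$, which are convex by the three circles theorem.

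## 3. The maximum principle

Choose generators $w,Z_1,\dots,Z_N$ of $\mathcal R$ of the form $Z_j=w^{m_j}\sigma_j$, with $\sigma_j\in R$ homogeneous of positive degree. The $\sigma_j$ generate $R$. Since $L$ is ample, $(\sigma_1,\dots,\sigma_N)$ maps $Y^\times$ biholomorphically onto the affine cone $\operatorname{Spec}R\subset\mathbb C^N$ minus its vertex $0$.

Hence $(Z,w)$ identifies $M$ with a locally closed submanifold of $\mathbb C^{N+1}$, namely the part of the affine variety $\operatorname{Spec}\mathcal R$ where $Z\ne0$ and $w\ne0$. The restrictions of polynomials to $M$ are exactly the elements of $\mathcal R$. Let $\widehat K\subset\mathbb C^{N+1}$ be the polynomial hull of $K$, and put
$$
H=\{(y,w)\in M:\ |w|\le1,\ u(y,w)\le0\}.
$$

**Lemma 1.** $H=\widehat K\cap\{Z\ne0,\ w\ne0\}$.

*Proof.* The hull lies in every affine variety containing $K$, so the right side lies in $M$. It then lies in $H$ by the definition of $u$.

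Conversely, let $q\in H$ and $S=\sum_{k=0}^dS_k\in\mathcal R$, with $S_k$ of degree $k$ in $y$. Averaging over rotations of $y$ gives $\|S_k\|\le\|S\|$. Since $q\in H$, we have $|S_k(q)|\le\|S_k\|$. Thus $|S(q)|\le(d+1)\|S\|$. Apply this to $S^j$, take $j$-th roots, and let $j\to\infty$. We get $|S(q)|\le\|S\|$. ∎

**Lemma 2.** *Let $U$ be a relatively open subset of $H$ disjoint from $K$, with closure $\overline U$ and boundary $\partial U$ taken in $H$. Let $v$ be upper semicontinuous and bounded above on $\overline U$, and psh on a neighbourhood of $U$ in $M$. If $v\le c$ on $\partial U$, then $v\le c$ on $U$.*

*Proof.* Let
$$\chi=\log|Z|^2+\log|w|^2+|Z|^2+|w|^2 .$$
By Lemma 1, $\chi|_H$ is bounded above and has compact superlevel sets.

Suppose that $v>c$ somewhere in $U$. For small $\delta>0$, the function $v+\delta\chi$ then exceeds $c+\delta\sup_H\chi$ somewhere in $U$. So it attains its maximum over $\overline U$ at a point $q\in U$. The function
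$$v_1=v+\delta\chi-\delta|(Z,w)-q|^2$$
is psh near $q$ in $M$, and $v_1<v_1(q)$ on $U\setminus\{q\}$.

Compose $v_1$ with a local holomorphic retraction onto $M$. It becomes psh near a closed ball $\overline B\subset\mathbb C^{N+1}$ centred at $q$, which we take so small that $\widehat K\cap\overline B\subset U$. Choose $c_1<v_1(q)$ with $v_1<c_1$ on the compact set $\widehat K\cap\partial B$.

The function equal to $\max(v_1,c_1)$ in $B$ and to $c_1$ outside $B$ is constant near $\widehat K\cap\partial B$, so it is psh near $\widehat K$. It equals $c_1$ on $K$ and is larger at $q$. This contradicts (P). ∎

**Corollary 3.**

(a) *We have $|y|\le1$ on $H$, and $0\le\phi_t\le C_0t$. In particular $\phi_0=0$.*

(b) *Let $\Omega\subset X\times\{0<|w|<1\}$ be open, with compact closure in $X\times D^\times$. Let $\psi$ be continuous on $\overline\Omega$ and $\omega$-psh in $\Omega$. If $\psi\le\phi$ on $\partial\Omega$, then $\psi\le\phi$ in $\Omega$.*

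*Proof.* (a) The $\sigma_j$ belong to $\mathcal R$, so they are bounded on $H$. They have no common zero on $X$, so $\rho$ is bounded above on $H$. Lemma 2, with $v=\rho$ and $U=H\setminus K$, gives $\rho\le0$ on $H$. Since $H=\{\rho\le-\phi\}$, this means that $\phi\ge0$. The upper bound was proved in §2.

(b) Apply Lemma 2 to $v=\rho+\psi$ on the part $U$ of $H$ lying over $\Omega$. On $\partial U$ we have $v\le u\le0$, so $v\le0$ on $U$. Evaluate at points where $\rho=-\phi$. ∎

## 4. Flows that respect the test configuration

**Lemma 4.** *Let $x_0\in X$. There are a coordinate ball $B$ around $x_0$ and, for $a$ in a small closed ball around $0\in\mathbb C^n$, maps $F_a$ from a neighbourhood of $\{|y|\le2\}$ to $Y$ with the following properties. They are holomorphic in $(a,y)$, $F_0=\mathrm{id}$, and:*

(i) *for $y\ne0$ over $\overline B$, the map $a\mapsto p(F_ay)$ has invertible differential at $a=0$;*

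(ii) *$F_a$ preserves $Y^\times$, and $g_a=\rho\circ F_a-\rho$ extends across the zero section as a smooth function of $(a,y)$;*

(iii) *for each $S\in\mathcal R$, the function $S(F_ay,w)$ is bounded on $H$.*

*Proof.* Use local coordinates $z$ on $X$ and a linear fibre coordinate $\zeta$ on $Y$. The holomorphic vector fields on $Y^\times$ that are homogeneous of degree $m\ge0$ have the local form
$$
\zeta^m\Big(\sum_{j=1}^n b_j(z)\,\partial_{z_j}+b_0(z)\,\zeta\partial_\zeta\Big).\tag{2}
$$
They are the sections of $(TY^\times/\mathbb C^\times)\otimes L^m$ over $X$. For large $m$ this vector bundle is globally generated. So we can choose such fields $V_1,\dots,V_n$ whose coefficient vectors $(b_1,\dots,b_n)$ are linearly independent at $x_0$.

Each $V_i$ maps $R_k$ to $R_{k+m}$, and so acts on $R[w,w^{-1}]=\mathcal R[w^{-1}]$. Choose $d$ so large that $w^dV_iZ_j\in\mathcal R$ for all $i,j$, and that some $\sigma\in R_d$ is nonzero at $x_0$. By (1),
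$$\sigma V_iZ_j=(w^{-d}\sigma)(w^dV_iZ_j)\in\mathcal R .$$
After replacing $V_i$ by $\sigma V_i$, we therefore have
$$
V_iZ_j=P_{ij}(Z,w)\tag{3}
$$
for some polynomials $P_{ij}$.

By (2), the $V_i$ extend to $Y$ and are tangent to the zero section. Let $F_a$ be the time-one flow of $\sum a_iV_i$. It is defined near the compact set $\{|y|\le2\}$ for small $a$, and it preserves $Y^\times$. Property (i) holds if $B$ is small.

By (2), each $V_i\rho$ is smooth on $Y$. So (ii) follows from
$$g_a(y)=2\operatorname{Re}\int_0^1\sum_i a_i(V_i\rho)(F_{sa}y)\,ds .$$

Finally, by (3), the curve $s\mapsto Z(F_{sa}y,w)$ solves the system $\dot Z_j=\sum_ia_iP_{ij}(Z,w)$. For $(y,w)\in H$, its initial data lie in the compact set $\widehat K$. If $|a|$ is small enough, all these solutions stay in one bounded set for $0\le s\le1$. Every $S\in\mathcal R$ is a polynomial in $(Z,w)$, so (iii) follows. ∎

Fix $T>0$. From now on, constants $C$ may depend on $T$ and on the choices above. They never depend on an element of $\mathcal F$.

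Since $g_0=0$, Taylor's formula gives, on $\{|y|\le2\}$,
$$
\|g_a\|_{C^2}+\operatorname{dist}\big(p(F_ay),p(y)\big)\le C|a|,\qquad
|g_a+g_b|\le C\big(|a+b|+|a|^2+|b|^2\big).\tag{4}
$$

Given $x\in\overline B$ and $0\le t\le T$, we shall evaluate our inequalities at a point $(y,w)\in H$ with
$$
p(y)=x,\qquad \rho(y)=-\phi_t(x),\qquad w=e^{-t/2}.\tag{5}
$$
By Corollary 3(a), these $y$ lie in the compact subset $p^{-1}(\overline B)\cap\{-C_0T\le\rho\le0\}$ of $Y^\times$. By (i), the inverse function theorem applies uniformly on this set. So there is $\delta>0$ such that each of these $y$ admits a holomorphic map $\xi\mapsto a(\xi)$ on $\{|\xi|<\delta\}\subset\mathbb C^n$ with
$$
p(F_{a(\xi)}y)=x+\xi,\qquad |a(\xi)|\le C|\xi|,\qquad |a(\xi)+a(-\xi)|\le C|\xi|^2 .\tag{6}
$$

## 5. Three estimates

### Step 1. For $0\le t\le T$, the function $\phi_t$ is $Ct$-Lipschitz on $X$.

The form $dd^c(\rho+|y|^2)$ on $Y^\times$ extends to the Kähler form $\omega+dd^c|y|^2$ on $Y$. By (4), there is therefore a constant $A$ such that $A|a|(\rho+|y|^2)-g_a$ is psh on $\{0<|y|<2\}$ for all small $a$. For $f\in\mathcal F$, consider
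$$
v(y,w)=f(F_ay,w)-g_a(y)+A|a|\big(\rho(y)+|y|^2-1\big).
$$
This function is psh near $H$, and it is bounded above on $H$ by Lemma 4(iii). On $K$ we have $f(F_ay,w)\le\rho(F_ay)=g_a(y)$, so $v\le0$ there. By Lemma 2, $v\le0$ on $H$.

Take the supremum over $f$ at the point (5). We obtain
$$
\phi_t(p(F_ay))-\phi_t(x)\le A|a|\big(\phi_t(x)+1-e^{-\phi_t(x)}\big)\le2AC_0\,t\,|a| .
$$
With $a=a(\xi)$, this reads $\phi_t(x+\xi)-\phi_t(x)\le Ct|\xi|$. Finitely many balls $B$ cover $X$, so Step 1 is proved.

Since $\phi_t(x)$ is convex in $t\in[0,\infty)$ and lies between $0$ and $C_0t$, it is also $C_0$-Lipschitz in $t$. Thus $\phi$ is continuous. A continuous supremum of psh functions is psh, so $u$ is psh for $0<|w|<1$. Hence $\phi$ and each $\phi_t$ are $\omega$-psh.

### Step 2. For $0\le\tau\le T$, we have $\phi_{2\tau}-2\phi_\tau\le C\tau^2$.

Assume $\tau>0$. By Step 1, applied with $2T$, there is a constant $\Lambda$ independent of $\tau$ such that $|\partial\phi_{2\tau}|_\omega\le\Lambda\tau$ almost everywhere. For $0\le t\le2\tau$, put $\theta=t/(2\tau)$ and
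$$
\psi=\theta\,\phi_{2\tau}(x)+\Lambda^2\tau^2(1-\theta)\log(1-\theta).
$$
This function is continuous, and it equals $\phi$ at $\theta=0$ and at $\theta=1$.

In the local holomorphic coordinate $\nu=-(\log w)/(2\tau)$ we have $\theta=\nu+\bar\nu$. Also $\omega+\theta\,dd^c\phi_{2\tau}\ge(1-\theta)\omega$. So the Hermitian form of $\omega+dd^c\psi$, evaluated on a constant vector $(\xi,\kappa)$ in the coordinates $(z,\nu)$, is at least
$$
(1-\theta)|\xi|_\omega^2-2\Lambda\tau|\xi|_\omega|\kappa|+\frac{\Lambda^2\tau^2}{1-\theta}|\kappa|^2\ \ge\ 0
$$
in the sense of distributions. Thus $\psi$ is $\omega$-psh for $0<\theta<1$, and Corollary 3(b) gives $\psi\le\phi$. At $\theta=\frac12$ this says that $\phi_{2\tau}-2\phi_\tau\le\Lambda^2\tau^2\log2$.

### Step 3. For $x\in\overline B$, $|\xi|<\delta$ and $0\le\tau\le t\le T$,

$$
\phi_{t+\tau}(x+\xi)+\phi_{t-\tau}(x-\xi)-2\phi_t(x)\le C\big(|\xi|^2+\tau^2\big).\tag{7}
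$$

Fix $\tau$ and small $a,b\in\mathbb C^n$, and put $E=|a+b|+|a|^2+|b|^2+\tau^2$. For $f_1,f_2\in\mathcal F$, consider
$$
v(y,w)=f_1(F_ay,\,e^{-\tau/2}w)+f_2(F_by,\,e^{\tau/2}w).
$$
This function is psh near $H$. It is bounded above on $H$ by Lemma 4(iii), because $\mathcal R$ is invariant under rescaling $w$.

Let $U=H\cap\{|w|^2<e^{-\tau}\}$. At a point $(y,w)\in\partial U$, write $x'=p(y)$. Then $|w|^2=e^{-\tau}$ and $\rho(y)\le-\phi_\tau(x')$. Using $f_i\le u$ and $\phi_0=0$, we find
$$
\begin{aligned}
v&\le2\rho(y)+g_a(y)+g_b(y)+\phi_{2\tau}(p(F_ay))\\
&\le\big[g_a(y)+g_b(y)\big]+\big[\phi_{2\tau}(p(F_ay))-\phi_{2\tau}(x')\big]+\big[\phi_{2\tau}(x')-2\phi_\tau(x')\big].
\end{aligned}
$$
By (4) and Steps 1 and 2, the three brackets are at most $CE$, $C\tau|a|$ and $C\tau^2$ respectively. So $v\le CE$ on $\partial U$, and indeed on all of $H\cap\{|w|^2=e^{-\tau}\}$. By Lemma 2, the same bound holds on $U$.

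Take the supremum over $f_1$ and $f_2$ at the point (5), and use (4) once more. This gives
$$
\phi_{t+\tau}(p(F_ay))+\phi_{t-\tau}(p(F_by))-2\phi_t(x)\le CE .
$$
Choose $a=a(\xi)$ and $b=a(-\xi)$. Then (6) gives (7).

## 6. Proof of the theorem

**Regularity.** By symmetry, (7) holds for $|\tau|\le t$. So the real distributional Hessian of $\phi$ on $B\times(0,T)$ is bounded above by a constant times the identity. Its trace is bounded below, because $\phi_t$ is $\omega$-psh and $\phi$ is convex in $t$.

Both bounds pass to mollifications of $\phi$, and together they bound every eigenvalue of the Hessian. Hence the gradient of $\phi$ is Lipschitz on the convex set $B\times(0,T)$ and extends to its closure. Covering $X$ by finitely many balls, we get $\phi\in C^{1,1}(X\times[0,T])$.

**The Dirichlet problem.** We already know that $\phi$ is $\omega$-psh and that $\phi_0=0$. In a chart of $X\times\{0<|w|<1\}$, let $G$ be $\phi$ plus a local potential of $\omega$. Since $G$ is $C^{1,1}$, mollification shows that $(dd^cG)^{n+1}$ is given by the almost everywhere defined determinant of its complex Hessian.

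By Rademacher's theorem applied to $\nabla G$, at almost every point $G$ has a second-order Taylor polynomial $Q$. Take coordinates $z\in\mathbb C^{n+1}$ centred at such a point, so that $G=Q+o(|z|^2)$.

Suppose that $dd^cQ>0$. Fix $\varepsilon>0$ such that $Q-\varepsilon|z|^2$ is psh. For small $r>0$, the psh function $Q+\varepsilon(r^2/2-|z|^2)$ is at most $G$ on $|z|=r$, but exceeds $G$ at $0$. This contradicts Corollary 3(b). So the determinant vanishes almost everywhere, and $(\omega+dd^c\phi)^{n+1}=0$.

**The identity $\Phi=\phi$.** Put
$$\mathcal B_k=\sum_\alpha|S_\alpha^{(k)}|^2=k^ne^{k(\rho+\Phi_k)} .$$
On coordinate balls of radius $1/k$, the weight $h_0^k$ varies by a bounded factor. The sub-mean value inequality on these balls gives
$$\|S_\alpha^{(k)}\|^2=\sup_X|s_\alpha^{(k)}|^2_{h_0^k}\le Ck^{2n}.$$
Since $\dim R_k\le Ck^n$, the definition of $u$ yields $\mathcal B_k\le Ck^{3n}e^{ku}$. Thus, for large $k$,
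$$
\Phi_k\le\phi+C\,\frac{\log k}{k}.\tag{8}
$$

Conversely, let $S\in\mathcal R_m$ with $m\ge1$ and $\|S\|=1$. For large $j$, write $S^j=\sum_\alpha c_\alpha(w)S_\alpha^{(jm)}$ with polynomials $c_\alpha$. For $|w|=1$, orthonormality gives
$$\sum_\alpha|c_\alpha(w)|^2=\|S^j(\cdot,w)\|_{L^2}^2\le\operatorname{vol}(X).$$
The left side is subharmonic in $w$, so the bound holds for $|w|\le1$. By Cauchy–Schwarz, $|S|^{2j}\le\operatorname{vol}(X)\,\mathcal B_{jm}$. Therefore
$$\tfrac1m\log|S|^2\le\rho+\liminf_{j\to\infty}\Phi_{jm}.$$
Taking the supremum over $m$ and $S$, we get $\phi\le\sup_{\ell\ge k}\Phi_\ell$ for every large $k$. Together with (8) and the continuity of $\phi$, this gives
$$
\phi\le\Big[\sup_{\ell\ge k}\Phi_\ell\Big]^*\le\phi+C\,\frac{\log k}{k}\qquad\text{on }X\times D^\times .
$$
Hence $\Phi=\phi$, and the theorem is proved. ∎

## References

[AW] H. Alexander and J. Wermer, *Polynomial hulls with convex fibers*, Math. Ann. 271 (1985), 99–109.

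[BT] E. Bedford and B. A. Taylor, *The Dirichlet problem for a complex Monge–Ampère equation*, Invent. Math. 37 (1976), 1–44.

[B1] R. Berman, *Bergman kernels and equilibrium measures for line bundles over projective manifolds*, Amer. J. Math. 131 (2009), 1485–1524.

[B2] R. Berman, *On the optimal regularity of weak geodesics in the space of metrics on a polarized manifold*, arXiv:1405.6482.

[Ce] M. Černe, *Maximal plurisubharmonic functions and the polynomial hull of a completely circled fibration*, Ark. Mat. 40 (2002), 27–45.

[Ch] X. X. Chen, *The space of Kähler metrics*, J. Differential Geom. 56 (2000), 189–234.

[CTW] J. Chu, V. Tosatti and B. Weinkove, *$C^{1,1}$ regularity for degenerate complex Monge–Ampère equations and geodesic rays*, Comm. Partial Differential Equations 43 (2018), 292–312; arXiv:1707.03660.

[F] S. Finski, *Submultiplicative norms and filtrations on section rings*, arXiv:2210.03039.

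[G] B. Guan, *The Dirichlet problem for complex Monge–Ampère equations and regularity of the pluri-complex Green function*, Comm. Anal. Geom. 6 (1998), 687–703.

[H] L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, 3rd ed., North-Holland, 1990.

[PS1] D. H. Phong and J. Sturm, *Test configurations for K-stability and geodesic rays*, J. Symplectic Geom. 5 (2007), 221–247.

[PS2] D. H. Phong and J. Sturm, *The Dirichlet problem for degenerate complex Monge–Ampère equations*, Comm. Anal. Geom. 18 (2010), 145–170.

[PS3] D. H. Phong and J. Sturm, *Regularity of geodesic rays and Monge–Ampère equations*, Proc. Amer. Math. Soc. 138 (2010), 3637–3650; arXiv:0908.0556.

[Ra] J.-P. Rosay, *Polynomial convexity and Rossi's local maximum principle*, Michigan Math. J. 54 (2006).

[Ro] H. Rossi, *The local maximum modulus principle*, Ann. of Math. 72 (1960), 1–11.

[RWN1] J. Ross and D. Witt Nyström, *Analytic test configurations and geodesic rays*, arXiv:1101.1612.

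[RWN2] J. Ross and D. Witt Nyström, *Envelopes of positive metrics with prescribed singularities*, arXiv:1210.2220.

[S] Z. Słodkowski, *Polynomial hulls with convex sections and interpolating spaces*, Proc. Amer. Math. Soc. 96 (1986), 255–260.

[SZ] J. Song and S. Zelditch, *Test configurations, large deviations and geodesic rays on toric varieties*, Adv. Math. 229 (2012), 2338–2378.

[W] J. B. Walsh, *Continuity of envelopes of plurisubharmonic functions*, J. Math. Mech. 18 (1968), 143–148.

[WN] D. Witt Nyström, *Test configurations and Okounkov bodies*, Compos. Math. 148 (2012), 1736–1756.
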